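# FIRST PASSAGE BELOW A MOVING LEVEL, THE AMERICAN PUT AND ANALYTICITY OF THE EXERCISE BOUNDARY

Claude

*Autonomous unpublished manuscript*

We prove that the exercise boundary of the finite horizon American put is a real analytic function of the time to maturity for a wide class of Lévy processes of unbounded variation. Subject to a first moment condition on the upward jumps, the class contains every process with a Gaussian component. It also contains the usual pure jump models of order at least one, including the critical case of the normal inverse Gaussian process. The Lévy measure may be asymmetric and singular. We further show that, up to a constant factor, the value function pastes onto the gain exactly as in the perpetual problem of Alili and Kyprianou [*Ann. Appl. Probab.* **15** (2005) 2062–2080], once the process is viewed from the tangent to the boundary.

**1. Introduction.** Let $X$ be a real Lévy process started at $0$, with $\mathbb E[e^{i\xi X_t}]=e^{-t\Psi(\xi)}$. We write $\underline X_t=\inf_{s\le t}X_s$, and $\mathbf e_q$ denotes an independent exponential time of rate $q$. Fix $K,r>0$, put $G(x)=(K-e^x)^+$ and consider

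$$v(t,x)=\sup_{\tau\le t}\mathbb E[e^{-r\tau}G(x+X_\tau)],\tag{1}$$

where $\tau$ runs over stopping times. When time $t$ remains, one stops if the position is at or below a level $b(t)$. The function $b$ is the *exercise boundary*.

For $t=\infty$ the problem is well understood. Mordecki [15] showed that the optimal level is $x^*=\log K\mathbb E[e^{\underline X_{\mathbf e_r}}]$. Alili and Kyprianou [1] recovered this from a first passage identity, and proved that smooth pasting occurs exactly when $0$ is regular for $(-\infty,0)$. They closed by asking about the finite horizon, where they expected the curved boundary to be tame enough to act locally like a fixed level. Lamberton and Mikou [12, 13] later proved that $b$ is continuous and that regularity of $0$ still implies smooth pasting.

How smooth $b$ really is has been harder to decide. It is $C^\infty$ in the Black–Scholes model [7], and for jump diffusions of finite activity with a sufficiently regular jump law [5]. Friedman [9] proved analyticity for the classical one-dimensional Stefan problem. For pure jump processes, Barrios, Figalli and Ros-Oton [4] obtained $C^{1,\alpha}$ free boundaries near regular points for the fractional Laplacian of order greater than one. Figalli, Ros-Oton and Serra [8] treated comparable symmetric stable kernels and reached the critical order one. The last two papers allow any dimension and general smooth obstacles.

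Our aim is to prove that $b$ is real analytic and to find the exact rate of pasting. We assume throughout that $\Psi\not\equiv0$ and that, for some $C_0$,

$$\mathbb E[X_1^+]<\infty,\qquad \frac{|\Psi(\xi)|}{\xi}\le C_0\,\frac{\Re\Psi(\eta)}{\eta}\quad\text{whenever }C_0\le\xi\le\eta.\tag{H}$$

The first condition holds in every pricing model, since there $\mathbb E[e^{X_1}]<\infty$. The second holds, for example, if $\Re\Psi(\xi)\asymp|\Psi(\xi)|\asymp|\xi|^\alpha$ at infinity with $1\le\alpha\le2$.

The idea is as follows. Up to sign, $b'$ is the ratio at the boundary of two solutions of a first passage problem. We compute this ratio by an infinite product of operators, one for each scale. Fluctuation theory shows that each operator is nearly of rank one, and interpolation shows that this persists when the clock and the boundary speed are complex. This leads to a holomorphic fixed point equation for $b'$. Sections 2 and 3 prepare the tools, Section 4 states the theorems and Section 6 proves them.

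**2. Fluctuation estimates for a moving level.** Positive constants $c,C$ may change from line to line. Until Section 6 they depend only on $X$ and on the numbers $M$ and $C_*$ introduced below.

Put $\psi(\xi)=\sup_{|\eta|\le\xi}|\Psi(\eta)|$. By (H) and the subadditivity of $|\Psi|^{1/2}$, we have $\psi\asymp\Re\Psi$ at infinity, and $c\lambda\le\psi(\lambda\xi)/\psi(\xi)\le4\lambda^2$ for $\lambda,\xi\ge1$. In particular,

$$|\xi|+|\Psi(\xi)|\le C(1+\Re\Psi(\xi)).\tag{2}$$

Let $\theta(y)=(1+y)\psi(1)/(2\psi(1/y))$ for $0<y\le1$, and $\theta(y)=y$ for $y\ge1$. This is an increasing bijection of $(0,\infty)$, whose inverse we call $\ell$. It satisfies

$$\theta(y)\le Cy,\qquad c\lambda\le\theta(\lambda y)/\theta(y)\le C\lambda^2\qquad(y>0,\ \lambda\ge1).\tag{3}$$

We need three standard facts.

(F1) For $0<s\le1$, the process $\{X_{su}/\ell(s):u\ge0\}$ has exponent $\Psi_s(\xi)=s\Psi(\xi/\ell(s))$. By (3), $\Re\Psi_s(\xi)\ge c|\xi|-C$ for all $\xi$, and $|\Psi_s(\xi)|\le C(s+|\xi|)$ for $|\xi|\le1$. The laws of these processes therefore have compact closure $\mathcal K$. Every member of $\mathcal K$ has unbounded variation, so its marginals have full support ([18], Theorem 24.10). At a fixed positive time, their densities are uniformly bounded and uniformly Lipschitz. Hence the density of $X_s$ is at most $C/\ell(s)$, and $\mathbb P(\pm X_s>R\ell(s))\ge c_R$ for every $R$.

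(F2) Let $L$ be the generator of $X$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. For $z\le1$, Pruitt's estimates [16, 19] give

$$L[\chi(\cdot/z)]\le C/\theta(z),\qquad \mathbb P\Big(\sup_{u\le s}|X_u|\ge z\Big)\le Cs/\theta(z).$$

The first bound also holds for $z>1$, because the jumps below $-1$ contribute a nonpositive term and $\mathbb E[X_1^+]<\infty$.

(F3) If $f$ is Lipschitz and $s>0$, then $\inf_{u\le s}(X_u+f(u))$ has no atoms. Indeed, by quasi-left continuity, a prescribed value of the infimum would be attained at a stopping time. That time cannot be $s$, since $X_s$ has a density. It cannot be earlier, since $\liminf_{u\downarrow0}X_u/u=-\infty$ by Rogozin's theorem ([18], Theorem 47.1).

Now fix $M$ and a real Borel function $\gamma$ with $|\gamma|\le M$. Let $dY_u=dX_u+\gamma(u)\,du$, and for $y>0$ define

$$A_{u,s}g(y)=\mathbb E[g(Y_s);\,Y>0\text{ on }[u,s]\mid Y_u=y],\qquad \pi_s=A_{0,s}1.$$

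The function $\pi_s$ is nondecreasing. All estimates will be uniform in $\gamma$, so they apply equally from any starting time.

LEMMA 1. *There are $\rho\in(0,1)$ and $s_0\in(0,1]$ such that, for $y>0$ and $0<u\le s\le s_0$:*

(a) $c\,(1\wedge\theta(y)/s)^\rho\le\pi_s(y)\le C(\theta(y)/s)^c$;

(b) $A_{0,s}\mathbf 1_{(R\ell(s),\infty)}\ge c_R\,\pi_s$ *for every* $R>0$;

(c) $\pi_u\le C(s/u)^\rho\pi_s$;

(d) $A_{0,s}\mathbf 1_{(z,\infty)}(y)\le C\pi_s(y)\,s/\theta(z)$ *for* $z\ge2y$.

For a fixed level, estimates of the type (a) are due to Kwaśnicki, Małecki and Ryznar [11].

PROOF. (a) We may assume $\theta(y)\le s$. The Wiener–Hopf factorization of a Lévy process $Z$ ([6], Chapter VI) gives

$$\mathbb E[e^{z\underline Z_{\mathbf e_q}}]=\exp\Big(-\int_0^\infty e^{-qu}\,\mathbb E[1-e^{zZ_u};Z_u<0]\,\frac{du}u\Big),\qquad z\ge0.\tag{4}$$

Write $\phi(q)=\mathbb P(\underline Z_{\mathbf e_q}>-y)$, and note that $\mathbb P(\underline Z_u>-y)\le2\phi(1/u)$.

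For the upper bound take $Z_u=X_u+Mu$. Then $\pi_s(y)\le2e\,\mathbb E[\exp(\underline Z_{\mathbf e_{1/s}}/y)]$. By (F1) and (3), $\mathbb P(Z_u<-\ell(u))\ge c$ for $u\le1$. It now suffices to keep only $u\in[\theta(y),s]$ in (4).

For the lower bound take $Z_u=X_u-Mu$. By (F1), there is $\rho\in(0,1)$ with $\mathbb P(Z_u<0)\le\rho$ for $u\le1$. Let $1\le q\le q'$. By (4), $\underline Z_{\mathbf e_q}$ has the law of $\underline Z_{\mathbf e_{q'}}$ plus an independent compound Poisson variable of total rate at most $1+\rho\log(q'/q)$. Thus

$$\phi(q')\le e\,(q'/q)^\rho\phi(q).\tag{5}$$

Splitting according to whether $\mathbf e_q$ exceeds $s_0/q$, we obtain

$$\phi(q)\le\mathbb P(\underline Z_{s_0/q}>-y)+\frac{2e\,s_0^{1-\rho}}{1-\rho}\,\phi(q).$$

Choose $s_0$ so that the last coefficient is at most $1/2$. Then $\pi_s(y)\ge\phi(s_0/s)/2$. By (F2), $\phi(C/\theta(y))\ge1/2$ for large $C$, and (5) completes the argument.

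(b) Survival and $\{X_s>R\ell(s)+Ms\}$ are increasing events in the increments of $X$. They are positively correlated, by Harris' inequality on a grid and (F3). Now use (F1).

(c) Apply (b) with $R=1$ up to time $u$, and (a) afterward.

(d) Dynkin's formula for $\chi(Y/z)$, together with (F2) and (3), bounds the left-hand side by $C\theta(z)^{-1}\int_0^s\pi_u(y)\,du$. Now use (c). □

Integrating (d) shows that, for every $a\in(0,1)$ and $0\le u\le w\le s\le s_0$,

$$A_{u,w}(1+\theta/s)^a\le C_a\,(1+\theta/s)^a\,A_{u,w}1.\tag{6}$$

LEMMA 2. *Let $s\le s_0$, and let $\nu_y$ be the law of $Y_s$ given $Y_0=y$ and survival up to $s$. If $y,y'\le\ell(2s)$, then $\nu_y\wedge\nu_{y'}$ has mass at least $c$ on $[\ell(2s),\infty)$.*

PROOF. Take $\ell(s)$ as the unit of length, and let $R_0$ bound both $\ell(2s)$ and $Ms$. By (F1), choose $R\ge R_0+2$ with $\mathbb P(\underline X_{s/3}>2R_0-R)\ge0.9$. Choose $\varepsilon$ so that translates of the law of $X_{s/3}$ at distance at most $\varepsilon$ have common mass at least $0.9$. Divide $[0,s]$ into thirds.

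By Lemma 1(b) and (d), there is $R'$ such that, with probability at least $c\pi_s(y)$, the process is alive and in $[R,R']$ after the first third.

Let $I=(R'+R_0+1,R'+R_0+1+\varepsilon)$. From $[R,R']$, the process survives the second third and ends in $I$ with probability at least $c$. By compactness and lower semicontinuity, it is enough to check that

$$\mathbb P(Z_{1/3}\in J,\ \underline Z_{1/3}>-1)>0$$

for each $Z\in\mathcal K$ and each open interval $J\subset(0,\infty)$. We know that $\mathbb P(Z_{1/3}\in J)>0$. On this event, shift the increments cyclically at a time $u$ with $Z_u<\underline Z_{1/3}+1$. The new path has the same endpoint and stays above $-1$. Such times have positive Lebesgue measure and deterministic cyclic shifts preserve the law, so Fubini's theorem gives the claim.

In the last third, the laws from any two points of $I$ have common mass at least $0.7$, even after we discard the paths on which $Y$ fails to stay above $R_0$. Integrating over the two starting points proves the lemma. □

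**3. First passage.** From now on $a=(1+\rho)/2$ and $\omega_s=(1+\theta/s)^a$. Let $\mathcal P_s$ be the set of nonnegative nondecreasing functions $h$ on $(0,\infty)$ such that

$$h(\ell(s))=1,\qquad h\le C_*(1+\theta/s)^\rho.$$

The constant $C_*$ is taken large enough for the memberships asserted below, whose proofs do not depend on it. Lemma 1(b) and (6) give

$$c\le\frac{A_{u,s}h(y)}{A_{u,s}1(y)}\le C\qquad(h\in\mathcal P_s,\ u\le s/2,\ \theta(y)\le s\le s_0).\tag{7}$$

3.1. *A boundary Harnack principle.* We show that a process started near the level and conditioned to survive forgets its starting point. The proof of (ii) adapts Hairer and Mattingly's proof of Harris' ergodic theorem [10].

PROPOSITION 3. *There is $\delta\in(0,a-\rho)$ such that the following hold for $s\le s_0$.*

(i) *For every $w>0$, we have $\pi_s/\pi_s(\ell(w))\in\mathcal P_w$.*

(ii) *If $|g|\le\omega_s$, there is a number $\Lambda(g)$, with $|\Lambda(g)|\le C$, such that*

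$$\Big|\frac{A_{u,s}g(y)}{A_{u,s}1(y)}-\Lambda(g)\Big|\le C\Big(\frac{u+\theta(y)}s\Big)^\delta\qquad(u\le s/2,\ \theta(y)\le s).\tag{8}$$

PROOF. (i) For $w\ge s$, use Lemma 1(a). Otherwise it is enough to treat $w=u_k$, where $u_j=2^{-j}s$. Put $\ell_j=\ell(u_j)$ and, for $j\ge0$,

$$H_j=A_{u_j,s}1,\qquad m_j=\sup H_j/\omega_{u_j}.$$

Let $i(y)$ be the largest $i\ge0$ with $y\le\ell_i$, or $0$ if there is none. By (6), and because $m_0=1$,

$$A_{u,s}1(y)\le Cm_{i(y)}\qquad\text{for }u\le u_{i(y)}.$$

Let $j$ maximize $2^{\rho j}m_j$ over $0\le j\le k$, and let $N$ be a large constant. If $j\ge N$ and $y>\ell_{j-N}$, then, with $i=i(y)$,

$$H_j(y)/\omega_{u_j}(y)\le C2^{-a(j-i)}m_i\le C2^{-(a-\rho)N}m_j\le m_j/2.$$

Hence $m_j\le CH_j(\ell_{j-N})$. This also holds when $j<N$, by Lemma 1(a). The Markov property at $u_j$ and Lemma 1(a), (b) now give

$$\pi_s(\ell_k)\ge c\,2^{-\rho(k-j)}m_j\ge c\,2^{-\rho(k-i)}m_i\qquad(0\le i\le k).$$

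For $y>\ell_k$ we conclude that $\pi_s(y)\le Cm_{i(y)}\le C(\theta(y)/u_k)^\rho\pi_s(\ell_k)$. For $y\le\ell_k$, use monotonicity.

(ii) We may take $g$ real. Now let $u_j=\kappa^js$, with $\kappa\le1/2$ to be chosen, and define $\ell_j$ and $H_j$ accordingly. By (i), $h_j=H_j/H_j(\ell_j)$ belongs to $\mathcal P_{u_j}$. Introduce the weights and Markov kernels

$$\Omega_j=\frac{\omega_{u_j}}{h_j},\qquad Q_jF=\frac{A_{u_{j+1},u_j}(h_jF)}{A_{u_{j+1},u_j}h_j}.$$

They have two properties, with constants independent of $\kappa$.

First, $Q_j\Omega_j\le C_1$ on $(0,\ell_j]$, by (6) and (7). Any two of the laws $Q_j(y,\cdot)$ with $y\le\ell_j$ have common mass at least some $\eta>0$, by Lemma 2 and (7).

Second, on $(\ell_j,\infty)$ we have

$$\Omega_{j+1}\ge c\kappa^{\rho-a},\qquad Q_j\Omega_j\le C\kappa^{a-\rho}\Omega_{j+1}.$$

The first inequality follows from (i). The second follows from (6) and the bound $H_{j+1}(\ell_{j+1})\ge c\kappa^\rho H_j(\ell_j)$, which comes from Lemma 1(a), (b).

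Put $\varepsilon=\eta/(2C_1)$ and suppose $|F|\le1+\varepsilon\Omega_j$. The oscillation of $Q_jF$ on $(0,\ell_j]$ is at most $2(1-\eta)+2\varepsilon C_1$. So there is a constant $d$, with $|d|\le2$, such that $|Q_jF-d|\le1-\eta/2$ there. On $(\ell_j,\infty)$,

$$|Q_jF-d|\le3+C\varepsilon\kappa^{a-\rho}\Omega_{j+1}\le\tfrac12\varepsilon\Omega_{j+1}$$

once $\kappa$ is small. Therefore $|Q_jF-d|\le(1-\eta/2)(1+\varepsilon\Omega_{j+1})$ everywhere.

The functions $F_j=A_{u_j,s}g/H_j$ satisfy $F_{j+1}=Q_jF_j$ and $|F_0|\le\Omega_0$. Iterating, and using $\Omega_j\ge c$, we find $\Lambda(g)$ with $|\Lambda(g)|\le C$ and

$$|F_j-\Lambda(g)|\le C(1-\eta/2)^j\,\Omega_j.$$

If $u\le u_j/2$ and $y\le\ell_j$, the ratio in (8) is an average of $F_j$ under a law for which $\Omega_j$ has mean at most $C$. Taking the largest such $j$ proves (8). □

3.2. *Complex clock and complex drift.* Fix $n>2$ so large that

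$$\rho+\delta+1/n<a,\qquad a_1:=a/(1-2/n)<1.$$

Let $B_s$ be the complex Banach space with norm

$$\|g\|_s=\Big(\frac1{\ell(s)}\int_0^\infty|g/\omega_s|^n\,dy\Big)^{1/n}.$$

By (3),

$$\|(1+\theta/s)^{\rho+\delta}\|_s\le C.\tag{9}$$

Fix a real $\beta_0$ with $2|\beta_0|+1\le M$. Let $\mathcal D_\varepsilon$ be the set of pairs $\sigma=(\lambda,\gamma)$, consisting of a complex number and a complex Borel function, with $|\lambda-1|<\varepsilon$ and $\sup|\gamma-\beta_0|<\varepsilon$. For real $\sigma\in\mathcal D_{1/2}$, define $A^\sigma_{u,w}$ as before, but with $X_u$ replaced by $X_{\lambda u}$.

LEMMA 4. *There is $\varepsilon_0>0$ such that, for $0\le u\le w\le s\le s_0/2$, the map $\sigma\mapsto A^\sigma_{u,w}$ extends holomorphically to $\mathcal D_{\varepsilon_0}$, with values in the operators on $B_s$ of norm at most $C$.*

PROOF. We first work on $L^2(0,\infty)$. Let $\mathcal V$ be the space of functions which vanish a.e. on $(-\infty,0)$ and satisfy $\int(1+\Re\Psi)|\hat f|^2<\infty$. Consider the forms

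$$\mathcal E_u(f,f_1)=\frac1{2\pi}\int\big(\lambda\Psi(\xi)-i\gamma(u)\xi\big)\hat f(\xi)\overline{\hat f_1(\xi)}\,d\xi.$$

By (2), there is $\varepsilon_1\le1/2$ such that, on $\mathcal D_{\varepsilon_1}$, these forms are uniformly bounded on $\mathcal V$ and $\Re(\lambda\Psi-i\gamma\xi)\ge\frac14\Re\Psi-C$. Lions' theorem ([14], Chapter 3) then states that

$$f\mapsto\big(-\partial_uf+\mathcal E_u(f,\cdot),\ f(w)\big)$$

is an isomorphism from $L^2(0,w;\mathcal V)\cap H^1(0,w;\mathcal V')$ onto $L^2(0,w;\mathcal V')\times L^2(0,\infty)$. The first of these spaces embeds in $C([0,w];L^2)$. The isomorphism is affine in $\sigma$, so its inverse is holomorphic. Define $A^\sigma_{u,w}g=f(u)$, where $f$ is the preimage of $(0,g)$. The energy inequality bounds the norm of this operator on $L^2$ by $C$.

For real $\sigma$ this agrees with the probabilistic definition. Indeed, let $g$ be bounded with bounded support. By the Feynman–Kac formula,

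$$f_N(u,y)=\mathbb E\Big[g(Y_w)\exp\Big(-N\int_u^w\mathbf 1_{\{Y_z<0\}}dz\Big)\,\Big|\,Y_u=y\Big]$$

solves the equation on the whole line with the potential $N\mathbf 1_{(-\infty,0)}$. The energy inequality bounds both the form norm of $f_N$ and $N\iint_{y<0}|f_N|^2$. Every weak limit is therefore the solution $f$ above. By (F3), the pointwise limit is the killed expectation.

We now interpolate. Choose $\alpha\in(0,1)$ so that, in the upper half of the unit disc, the arc has harmonic measure $2/n$ from $i\alpha$. Put $\varepsilon_0=\alpha\varepsilon_1/3$. For $\sigma\in\mathcal D_{\varepsilon_0}$, consider the analytic family

$$z\mapsto A_{u,w}^{\Re\sigma+z\,\Im\sigma/\alpha}.$$

On the arc it is bounded on $L^2$. On the diameter the parameters are real, so by (6) it is bounded for the norm $\sup|g|(1+\theta/s)^{-a_1}$. Stein's interpolation theorem with weights [20], transferred conformally from the strip, gives a bound at $z=i\alpha$ on $L^n$ with the weight $(1+\theta/s)^{-a_1(1-2/n)}=1/\omega_s$. This is the required bound on $B_s$.

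Finally, a bounded family of operators is holomorphic in norm as soon as its matrix elements between dense sets of functions are holomorphic. □

3.3. *Passing to a smaller scale.* In this subsection $A$ corresponds to $\lambda=1$ and $\gamma\equiv\beta_0$.

LEMMA 5. *For $s\le s_0/2$ there is a linear functional $\Lambda_s$ on $B_s$, of norm at most $C$, with $\Lambda_s\ge c$ on $\mathcal P_s$. For every $\kappa\le1/4$,*

$$A_{\kappa s,s}g=\mu\,\big(\Lambda_s(g)h+Eg\big),$$

*where $\mu\ge c\kappa^\rho$, $h\in\mathcal P_{\kappa s}$ and $\|Eg\|_{\kappa s}\le C\kappa^\delta\|g\|_s$. The constants do not depend on $\kappa$.*

PROOF. Hölder's inequality, the density bound in (F1) and (6) give $|A_{s/2,s}g|\le C\|g\|_s\,\omega_s$. By Proposition 3(ii) with terminal time $s/2$, the limit

$$\Lambda_s(g)=\lim_{y\downarrow0}A_{0,s}g(y)/\pi_{s/2}(y)$$

exists and has modulus at most $C\|g\|_s$. It is at least $c$ on $\mathcal P_s$, by (7) and Lemma 1(c).

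Put $H=A_{\kappa s,s/2}1$, $\mu=H(\ell(\kappa s))$ and $h=H/\mu$. The claims about $\mu$ and $h$ follow from Lemma 1(a) and Proposition 3(i). On $\{\theta\le s/2\}$, estimate (8) gives

$$|Eg|\le C\kappa^\delta\|g\|_s\,(1+\theta/(\kappa s))^{\rho+\delta},$$

and we apply (9). For the remaining region, Lemma 4 gives $\|\mu Eg\|_s\le C\|g\|_s$, while (3) gives

$$\|f\mathbf 1_{\{\theta>s/2\}}\|_{\kappa s}\le C\kappa^{a-1/n}\|f\|_s.$$

This suffices because $a-1/n-\rho>\delta$. □

**4. American put.** We recall the standard structure of (1); see, for example, [12]. The function $v$ is continuous, nondecreasing in $t$ and convex in $e^x$. For $t>0$, we have $v(t,x)=G(x)$ exactly when $x\le b(t)$, where $b$ is nonincreasing and $x^*\le b(t)<\log K$. The stopping time

$$\tau_t=\inf\{u\in[0,t):x+X_u\le b(t-u)\}\wedge t$$

is optimal. The process $e^{-ru}v(t-u,x+X_u)$ is a supermartingale, and it is a martingale up to $\tau_t$.

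THEOREM 6. *Under* (H), *the exercise boundary $b$ is real analytic on $(0,\infty)$.*

The second theorem describes how $v$ leaves the gain function. Put

$$V_t(y)=\mathbb P\Big(\inf_{u\le\mathbf e_r}\big(X_u+b'(t)u\big)>-y\Big).$$

This function is determined by the descending Wiener–Hopf factor of $X_u+b'(t)u$.

THEOREM 7. *Under* (H), *for every $t>0$ there is $c(t)\in(0,\infty)$ such that*

$$\lim_{y\downarrow0}\frac{\partial_x(v-G)(t,b(t)+y)}{V_t(y)}=c(t),\qquad \lim_{y\downarrow0}\frac{\partial_tv(t,b(t)+y)}{V_t(y)}=-b'(t)\,c(t).$$

REMARK 8. Some hypothesis on $X$ is needed in Theorem 6. Take $K=r=1$ and $X_t=2t-2N_t$, with $N$ a unit rate Poisson process. Then $e^{x^*}\ge1/2$. For $t\le1/2$ and $x\le0$ the first jump lands below $x^*$, so

$$v(t,x)=\max_{s\le t}\big\{(e^{-2s}-e^x)^++\tfrac12(1-e^{-2s})-se^{x-2}\big\}.$$

The expression decreases while $x+2s<0$ and increases afterward. Hence $2e^{b(t)}(1-te^{-2})=1+e^{-2t}$ for $t\le1/2$. If $b$ were analytic on $(0,\infty)$, this identity would persist at $t=e^2$, which is impossible.

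**5. Comparison with existing literature.**

5.1. *The exercise boundary.* If $X$ has a Gaussian component, then $\Psi(\xi)/\xi^2$ has a positive limit, and the second part of (H) is automatic. Theorem 6 thus improves the $C^\infty$ conclusion of [5] to analyticity. It needs neither finite activity nor any regularity of the jump law.

Among pure jump processes, (H) covers stable processes of index in $(1,2)$ with any skewness, and CGMY processes with $1\le Y<2$. It also covers normal inverse Gaussian, hyperbolic and Meixner processes with any drift. These last three have order one, so the motion of the boundary is as strong as the noise at every small scale. For the put, Theorem 6 gives analyticity in both the subcritical and the critical regimes, where the theory of [4, 8] reaches $C^{1,\alpha}$.

5.2. *Pasting condition.* The perpetual value is $v(x)=K\mathbb E[(1-e^{x-x^*+\underline X_{\mathbf e_r}})^+]$; see [1, 15]. Under (H), differentiation gives

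$$(v-G)'(x^*+y)\sim K\,\mathbb P(\underline X_{\mathbf e_r}>-y),\qquad y\downarrow0.$$

Theorem 7 is the finite horizon form of this relation, with the fixed level replaced by the tangent line. Since $V_t(0+)=0$, it refines the smooth pasting result of [13] for our class.

**6. Proofs of Theorems 6 and 7.** By scaling, take $K=1$. Put

$$U(t,x)=v(t,x)-1+e^x,\qquad p(t,x)=1-\mathbb E[e^{-r\tau_t};\,x+X_{\tau_t}<0].$$

Both functions vanish for $x\le b(t)$, and $U>0$ for $x>b(t)$. The line

$$S\mapsto\mathbb E[e^{-r\tau_t}(1-Se^{X_{\tau_t}});\,x+X_{\tau_t}<0]$$

supports the convex function $v(t,\log S)$ at $S=e^x$, and its intercept is $1-p(t,x)$. Hence $p(t,\cdot)$ is nondecreasing and, for almost every $x$,

$$\partial_xU=p+U.\tag{10}$$

It follows that $0\le U\le(e^y-1)p$ at $x=b(t)+y$, $y>0$. We shall use the notation

$$P^t(y)=p(t,b(t)+y),\qquad W^t(y)=\partial_tv(t,b(t)+y).$$

LEMMA 9. *The boundary $b$ is locally Lipschitz on $(0,\infty)$. Both partial derivatives of $v$ exist for $t>0$, and $0\le W^t\le CP^t$ locally uniformly in $t$. With $\gamma(u)=b'(t-u)$, we have, for $0\le u\le s<t$,*

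$$e^{-ru}W^{t-u}=A_{u,s}(e^{-rs}W^{t-s}),\tag{11}$$

$$e^{-ru}P^{t-u}=A_{u,s}(e^{-rs}P^{t-s})+\int_u^sre^{-rw}A_{u,w}1\,dw.\tag{12}$$

PROOF. Constants in this proof are locally uniform in $t>0$. The function $G$ is bounded and Lipschitz, and $G''$ is a finite signed measure with $G''\ge-dx$. Its mollifications satisfy $LG_\varepsilon\ge-C$, so $G(x+X_u)+Cu$ is a submartingale. Thus $v(h,x)\le\mathbb E[G(x+X_h)]+Ch$. Dynamic programming gives

$$0\le v(t+h,x)-v(t,x)\le\mathbb E[G(x+X_{t+h})]-\mathbb E[G(x+X_t)]+Ch\le Ch.$$

The last step holds because $X_t$ has a bounded density, so that $\mathbb E[G(\cdot+X_t)]$ has two bounded derivatives.

For $s<t\wedge t'$, the martingale and supermartingale properties yield

$$v(t',x)-v(t,x)\ge e^{-rs}\,\mathbb E[v(t'-s,x+X_s)-v(t-s,x+X_s);\ \tau_t>s].\tag{13}$$

The Markov property yields

$$p(t,x)=\int_0^sre^{-rw}\,\mathbb P(\tau_t>w)\,dw+e^{-rs}\,\mathbb E[p(t-s,x+X_s);\ \tau_t>s].$$

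Taking $t'=t-h$ and $s=t/2$, we find

$$v(t,x)-v(t-h,x)\le Ch\,\mathbb P(\tau_t>t/2)\le Ch\,p(t,x).$$

By (10), $0\le\partial_tU\le C\partial_xU$ almost everywhere. So $U$ is nonincreasing in the direction $(1,-C)$, and $b(t)-Ch\le b(t+h)\le b(t)$.

The identity for $p$ now gives (12). Together with (F3), it also shows that $p(t,\cdot)$ is continuous, because $p(t-s,\cdot)$ is monotone and $X_s$ has a density. Hence (10) holds everywhere.

For almost every $s$, the derivative $\partial_tv(t-s,\cdot)$ exists almost everywhere. Use (13) for such an $s$, and also with $t$ and $t'$ exchanged, and let $t'\to t$. By (F3) and dominated convergence, $\partial_tv(t,x)$ exists for every $(t,x)$. Repeating the argument with an arbitrary $s$ gives (11). □

Fix $t_*>0$ and put $J=[t_*/2,2t_*]$. Take $M=2\|b'\|_{L^\infty[t_*/4,2t_*]}+1$, and decrease $s_0$ so that $s_0\le t_*/4$. Constants may now depend on $r$ and $t_*$.

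For $t\in J$, equation (12) and Lemma 1(c) give $P^t\asymp\pi_{s_0}$. By Proposition 3(i) and Lemma 1(a),

$$P^t/P^t(\ell(s))\in\mathcal P_s,\qquad P^t(\ell(s))\ge cs^\rho\qquad(t\in J,\ s\le s_0).\tag{14}$$

The next step applies a boundary Harnack principle to a ratio of derivatives, an idea of Athanasopoulos and Caffarelli [3].

LEMMA 10. *The boundary $b$ is continuously differentiable, and*

$$|W^t(y)+b'(t)P^t(y)|\le C\theta(y)^\delta P^t(y)\qquad(t\in J,\ y>0).\tag{15}$$

PROOF. Take $s=s_0$ in (11) and (12), and divide by $H=A_{u,s}1(y)$. We claim that each term on the right equals a constant, depending on $t$, plus $O(d^\delta)$ as $d=u+\theta(y)\to0$. Except for the integral, this is (8).

For $2d\le w\le s$, write $H=A_{u,w}(A_{w,s}1)(y)$. The function $A_{w,s}1$ is a member of $\mathcal P_w$ multiplied by a number which is at least $cw^\rho$. By (7) and (8) with terminal time $w$,

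$$\Big|\frac{A_{u,w}1(y)}H-k(w)\Big|\le Cw^{-\rho}(d/w)^\delta,\qquad k(w):=\lim_{z\downarrow0}\frac{\pi_w(z)}{\pi_s(z)}\le Cw^{-\rho}.$$

For $u<w<2d$, the ratio is at most $C(w-u)^{-\rho}$ by Lemma 1(c). Since $\rho+\delta<1$, integration proves the claim.

Moreover, $P^{t-u}(y)\ge cH$ by (12). Hence there is a number $B(t)$ such that

$$|W^{t-u}(y)/P^{t-u}(y)+B(t)|\le Cd^\delta$$

for small $d$. Letting $y\downarrow0$ shows that $B$ is continuous.

Let $\varepsilon>0$. By (10), $|\partial_tU+B(t)\partial_xU|\le\varepsilon\,\partial_xU$ in a neighbourhood of $(t,b(t))$. There $U$ is nondecreasing in the direction $(1,B(t)+\varepsilon)$ and nonincreasing in the direction $(1,B(t)-\varepsilon)$. The difference quotients of $b$ near $t$ are therefore within $\varepsilon$ of $B(t)$, so $b'=B$. This proves (15) for small $y$. For the remaining $y$, use $W^t\le CP^t$. □

PROOF OF THEOREM 6. We introduce a parameter into the clock, following Angenent [2]. The treatment of the operator product is in the spirit of Ruelle [17].

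Let $t_0\in[t_*/2,t_*]$ and $\beta_0=b'(t_0)$. We shall choose small numbers $\kappa$, $\varepsilon$ and $T$, in this order and independently of $t_0$.

*Step 1: The recursion.* Let $(\lambda,\beta)\in\mathcal D_\varepsilon$, where $\beta$ is defined on $(0,T]$. For $s\in(0,T]$, put $\sigma=(\lambda,\beta(s-\cdot))$ and $u_j=\kappa^js$. Abbreviate $\|\cdot\|_{u_j}$ and $\Lambda_{u_j}$ to $\|\cdot\|_j$ and $\Lambda_j$, and write $A_j=A^\sigma_{u_{j+1},u_j}$. Define

$$W_0=e^{-\lambda rs}W^{t_0},\qquad P_0=e^{-\lambda rs}P^{t_0},$$

$$W_{j+1}=A_jW_j,\qquad P_{j+1}=A_jP_j+f_j,\qquad f_j=\int_{u_{j+1}}^{u_j}\lambda re^{-\lambda rw}A^\sigma_{u_{j+1},w}1\,dw.$$

By Lemma 4, these are holomorphic in $(\lambda,\beta)$, and $\|f_j\|_{j+1}\le C_\kappa u_j$.

By Cauchy's estimate, $A_j:B_{u_j}\to B_{u_{j+1}}$ differs from its value at $(1,\beta_0)$ by at most $C_\kappa\varepsilon$. If $\varepsilon$ is small in terms of $\kappa$, Lemma 5 therefore gives

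$$A_jg=\mu_j\big(\Lambda_j(g)h_{j+1}+E_jg\big),\qquad \mu_j\ge c\kappa^\rho,\quad h_{j+1}\in\mathcal P_{u_{j+1}},\quad\|E_j\|\le C\kappa^\delta.\tag{16}$$

Here, and in Step 2, constants without a subscript are independent of $\kappa$.

Let $\varphi_j(g)$ be the average of $g$ over $[\ell(u_j),2\ell(u_j)]$. This functional has norm at most $C$ on $B_{u_j}$, and it is at least $1$ on $\mathcal P_{u_j}$.

*Step 2: The boundary ratio.* We claim that

$$R(\lambda,\beta)(s)=\lim_{j\to\infty}\frac{\varphi_j(W_j)}{\varphi_j(P_j)}$$

exists, is holomorphic on $\mathcal D_\varepsilon$ and satisfies

$$|R(\lambda,\beta)(s)+\beta_0|\le C_\kappa s^\delta.\tag{17}$$

Call $g\in B_{u_j}$ *aligned* if $g=z(h+e)$ with $z\in\mathbb C\setminus\{0\}$, $h\in\mathcal P_{u_j}$ and $\|e\|_j\le c_1$. Choose $c_1$, independently of $\kappa$, so small that

$$|\Lambda_j(g)|\asymp|\varphi_j(g)|\asymp\|g\|_j\asymp|z|$$

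for every aligned $g$. By (14), $P_0$ is aligned and $\|P_0\|_0\ge cs^\rho$.

Suppose that $P_j$ is aligned and $\|P_j\|_j\ge(2\kappa)^j\|P_0\|_0$. Then

$$d_j:=\frac{\|f_j\|_{j+1}}{\mu_j\|P_j\|_j}\le C_\kappa2^{-j}s^{1-\rho}.$$

By (16), $P_{j+1}=\mu_j\Lambda_j(P_j)(h_{j+1}+e)$ with $\|e\|_{j+1}\le C(\kappa^\delta+d_j)$. For small $\kappa$ and $T$, it follows that $P_{j+1}$ is aligned. Since $\rho<1$, we also have

$$\|P_{j+1}\|_{j+1}\ge c\mu_j\|P_j\|_j\ge2\kappa\|P_j\|_j.$$

These statements therefore hold for every $j$.

Now put

$$R_j=\frac{\Lambda_j(W_j)}{\Lambda_j(P_j)},\qquad z_j=\frac{\|W_j-R_jP_j\|_j}{\|P_j\|_j}.$$

Alignment implies that, for every complex number $\zeta$,

$$|R_j-\zeta|+z_j\le C\,\|W_j-\zeta P_j\|_j/\|P_j\|_j.$$

With $j=0$ and $\zeta=-\beta_0$, estimates (9), (14) and (15) give $|R_0+\beta_0|+z_0\le Cs^\delta$. Next, $\Lambda_j$ annihilates $W_j-R_jP_j$, so

$$W_{j+1}-R_jP_{j+1}=\mu_jE_j(W_j-R_jP_j)-R_jf_j.$$

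For small $\kappa$, we deduce that

$$|R_{j+1}-R_j|+z_{j+1}\le\tfrac12z_j+C|R_j|d_j.$$

Summing and using induction shows that, for small $T$, we have $|R_j|\le|\beta_0|+1$ for all $j$, and

$$\sum_j|R_{j+1}-R_j|\le Cs^\delta+C_\kappa s^{1-\rho}.$$

The same recursion shows that $z_j\to0$ and that $R_j$ converges, uniformly on $\mathcal D_\varepsilon$. Each $R_j$ is holomorphic, and $|\varphi_j(W_j)/\varphi_j(P_j)-R_j|\le Cz_j$. Since $\delta<1-\rho$, the claim follows.

The quantities $\varphi_j(W_j)$ and $\varphi_j(P_j)$ are Borel in $s$. For real parameters this follows from the probabilistic representation, and for complex ones from Taylor expansion. Thus $R$ is a bounded holomorphic map from $\mathcal D_\varepsilon$ into the space of bounded Borel functions on $(0,T]$.

*Step 3: The fixed point.* Choose $T$ so that $C_\kappa T^\delta\le\varepsilon/8$ in (17). For complex $\lambda$ near $1$, the map

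$$\beta\mapsto-\lambda R(\lambda,\beta)$$

sends the ball $\{\sup|\beta-\beta_0|\le\varepsilon/2\}$ into itself. By (17) and Cauchy's estimate, its Lipschitz constant there is at most $1/2$. Its unique fixed point is a uniform limit of Picard iterates, and so is holomorphic in $\lambda$.

For real $\lambda$ near $1$, put $\beta_\lambda(s)=\lambda b'(t_0+\lambda s)$. By Lemma 10, this function lies in the ball if $T$ is small. With $t=t_0+\lambda s$, equations (11) and (12) identify the sequences belonging to $(\lambda,\beta_\lambda)$ as

$$W_j=e^{-\lambda ru_j}W^{t-\lambda u_j},\qquad P_j=e^{-\lambda ru_j}P^{t-\lambda u_j}.$$

By (15), $R(\lambda,\beta_\lambda)(s)=-b'(t)$. Hence $\beta_\lambda$ is the fixed point.

Finally take $t_0=t_*-T$ and $s=T$. We have shown that $\lambda\mapsto\lambda b'(t_*+(\lambda-1)T)$ extends holomorphically to a neighbourhood of $1$. Thus $b$ is analytic at the arbitrary point $t_*$. □

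PROOF OF THEOREM 7. Take $t=t_*$ and write $V=V_t$. Let $A$ correspond to the drift $b'(t-\cdot)$, and let $A^0$ and $\pi^0$ correspond to the constant drift $b'(t)$.

The function $V$ is nondecreasing, and it is subadditive by the strong Markov property. It satisfies (12) with $A^0$ in place of $A$, and hence also (14). By Lemma 1(c),

$$A^0_{0,u}V=(1+O(u^{1-\rho}))V,\qquad A_{0,u}P^{t-u}=(1+O(u^{1-\rho}))P^t.\tag{18}$$

Let $y$ be small, and take $u=\theta(y)^{2/3}$ and $z\in[y/2,y]$. On $[0,u]$, the two versions of $Y$ differ by at most $\varepsilon=Cu^2\le Cy^{4/3}$. Consequently,

$$A^0_{0,u}V(z-\varepsilon)\le A_{0,u}V(z)\le A^0_{0,u}V(z+\varepsilon).$$

Apply (18) over the time $\theta(y)$, and then (14), (6) and Lemma 1(a). This gives

$$V(\varepsilon)\le CV(y)\,\pi^0_{\theta(y)}(\varepsilon)\le Cy^cV(y).$$

By subadditivity and (18), it follows that $A_{0,u}V(z)=(1+O(y^c))V(z)$.

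Both $P^{t-u}$ and $V$ are multiples of members of $\mathcal P_u$. By (7) and (8), the ratio $A_{0,u}P^{t-u}/A_{0,u}V$ is constant on $(0,y]$ up to a factor $1+O(\theta(y)^{\delta/3})$. Combining these estimates,

$$\frac{P^t(z)}{V(z)}=(1+O(y^c))\,\frac{P^t(y)}{V(y)}\qquad(y/2\le z\le y).$$

The errors are summable over dyadic scales. Hence $P^t/V$ has a finite positive limit $c(t)$ at $0$.

Near the boundary, $v-G=U$, and $\partial_xU=(1+O(y))P^t(y)$ by (10). This gives the first limit in the theorem. The second follows from (15). □

**7. Conclusions and open questions.** Under (H), the finite horizon put has an analytic exercise boundary. Its pasting law is that of the perpetual put for the process seen from the tangent line. The proofs use only the size of $\Psi$ at infinity and one moment, and no smoothness of the Lévy measure.

Our results do not cover processes of bounded variation, such as the Variance Gamma process, or processes of unbounded variation which violate (H). Remark 8 shows that analyticity can fail in the first of these classes. It is natural to ask whether (2) alone is sufficient, and whether the product argument extends to options on several assets.
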